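# A short proof of Pakhomov's theorem on ordinal notations based on reflection principles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pakhomov proved that Beklemishev's ordinal notation system for $\varepsilon_0$ and its fragments for ordinals $\ge\omega_4$ have undecidable elementary theories. He also proved that the smaller fragments, and the reducts to the first three operators, have decidable theories. We give a short elementary proof of the whole theorem. Decidability comes from a pigeonhole argument on binary expansions of ordinals. Besides ordinal arithmetic, we use only Trakhtenbrot's theorem and the basic facts about Ehrenfeucht–Fraïssé games.

## 1. Introduction

For $\alpha\le\omega$, let $W_\alpha$ be the set of finite words whose letters are natural numbers $\le\alpha$. Let $\Lambda$ be the empty word, and let $a_n(A)=An$.

A linear preorder $\precsim$ on words is defined recursively, starting from $\Lambda\precsim\Lambda$. If $n$ is the least letter of $AB$, write
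$$A=A_1n\cdots nA_k,\qquad B=B_1n\cdots nB_l,$$
where the possibly empty words $A_i,B_j$ contain only letters $>n$. Take the lexicographically greatest subsequences of $(A_1,\dots,A_k)$ and $(B_1,\dots,B_l)$. Then $A\precsim B$ if the first is lexicographically at most the second. A proper initial segment counts as smaller.

Let $\sim$ and $\prec$ be the associated equivalence and strict order. Beklemishev's notation system [1] and its fragments are the structures
$$\mathcal W_\alpha=\bigl(W_\alpha/{\sim},\ \prec,\ \Lambda,\ (a_n)_{n\le\alpha,\,n<\omega}\bigr).$$

**Theorem** (Pakhomov [9]).

- **(a)** For $3\le\alpha\le\omega$, the theory of $(W_\alpha/{\sim},\prec,a_1,a_3)$ is undecidable.
- **(b)** For $2\le\alpha\le\omega$, the theory of $(W_\alpha/{\sim},\prec,\Lambda,a_0,a_1,a_2)$ is decidable. It is the same theory for all $\alpha\ge3$.
- **(c)** The theory of $\mathcal W_\alpha$ is decidable if and only if $\alpha\le2$.

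### The known proof

The only proof we know is Pakhomov's. It derives (a) from Lavrov's theorem [7] that the theory of two linear orders on a finite set is hereditarily undecidable.

For (b) with finite $\alpha$, it uses three successive interpretations and then Braud's theorem [2] on the monadic theory of ordinals with fundamental sequences. Braud places these structures in the pushdown hierarchy, whose decidability rests on tree-iteration theorems such as that of Muchnik and Walukiewicz [11]. The elementary equivalence and the case $\alpha=\omega$ need a fourth interpretation, into hereditarily finite sets over an ordinal, and a theorem of Ehrenfeucht [4] about those structures.

### What is new

The contribution is the proof, chiefly that of (b). We expand ordinals in base 2 twice, so that a notation becomes a finite set of finite sets of ordinals. The resulting structure splits into isomorphic blocks at every binary position. If two positions show the same types of blocks, the positions between them can be deleted (Lemma 4). This reduces every quantifier to a finite search (Lemma 5).

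Thus one interpretation suffices, and Braud's theorem and the automata theory behind it are no longer needed. In (a), a direct coding of graphs removes the need for Lavrov's theorem. No result of [9] is assumed.

Several ideas are borrowed, and we prove what we need of each.

- The ordinal values of words go back to Ignatiev [6] and Beklemishev [1].
- Formula (2) and Lemma 2 are ordinal versions of constructions in [9]. The plan of passing to weak monadic logic is also from [9].
- Coding ordinals as finite sets by binary expansion is due to Büchi [3].
- Lemma 3 is an instance of the composition method [5, 10], and Lemma 7 adapts Ehrenfeucht's game on ordinals [4].

### Tools and notation

We use two textbook facts; see [8, Chapters 3, 7 and 9].

**Trakhtenbrot's theorem.** It is undecidable whether a first-order sentence with one binary relation symbol has a finite model.

**The Ehrenfeucht–Fraïssé theorem.** Fix a finite relational signature, possibly many-sorted. Two structures with tuples of parameters satisfy the same formulas of quantifier rank $\le k$ if and only if Duplicator wins the $k$-round game on them. We then write $\equiv_k$, and call the equivalence classes *$k$-types*. The number of $k$-types has a finite bound computable from $k$ and the number of parameters.

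An ordinal is the set of smaller ordinals, and all arithmetic is ordinal arithmetic. A *multiple* of $\beta$ is an ordinal $\beta q$. Put $\omega_0=1$, $\omega_{n+1}=\omega^{\omega_n}$, and $\omega_\omega=\omega_{\omega+1}=\varepsilon_0$.

## 2. Words as ordinals

Write Cantor normal forms without coefficients: $x=\omega^{b_1}+\dots+\omega^{b_r}$ with $b_1\ge\dots\ge b_r$. Put $\ell x=b_r$ and $\ell 0=0$. Define
$$f_0(x)=x+1,\qquad f_{n+1}(x)=x+\omega^{f_n(\ell x)}.$$
Note that $f_n(x)>x$.

**Lemma 1.** *$\mathcal W_\alpha$ is isomorphic to $\bigl(\omega_{\alpha+1},<,0,(f_n)_{n\le\alpha,\,n<\omega}\bigr)$.*

*Proof.* For a word $A$ with all letters $\ge n$, write $A=A_1n\cdots nA_k$, where $k\ge1$ and the $A_i$ have letters $>n$. Define $o_n(A)$ by $o_n(\Lambda)=0$ and
$$1+o_n(A)=\omega^{o_{n+1}(A_1)}+\dots+\omega^{o_{n+1}(A_k)}.\tag{1}$$

Fix $m$. We show by downward induction on $n\le m+1$ that $o_n$ maps the words with letters in $[n,m]$ onto $\omega_{m+1-n}$, and that on these words
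$$A\precsim B\iff o_n(A)\le o_n(B).$$
For $n=m+1$ the only word is $\Lambda$. In the induction step, the claim about the range follows from Cantor's normal form theorem.

The normal form of the sum in (1) is obtained by deleting each term that has a larger term to its right. The remaining exponents form the lexicographically greatest subsequence, and normal forms are compared lexicographically. So if $n$ occurs in $AB$, comparing $o_n(A)$ with $o_n(B)$ reproduces the definition of $\precsim$. If $n$ does not occur, both sums have one term, and the induction hypothesis applies directly.

Next we show that appending the letter $n+i$ to $A$ changes $o_n(A)$ to $f_i(o_n(A))$. We use induction on $i$, for all $n$ at once. Appending $n$ adds the term $\omega^0$ to (1). Appending $n+i+1$ changes the last exponent
$$b=o_{n+1}(A_k)=\ell(o_n(A))$$
to $f_i(b)$. As $f_i(b)>b$, this has the same effect as adding $\omega^{f_i(b)}$ to the sum.

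Hence the $a_n$ respect $\sim$, and $o_0$ induces the required isomorphism. ∎

From now on we work only with ordinals.

## 3. Undecidability

Call $x>0$ a *prefix* of $p$ if the normal form of $p$ begins with that of $x$. This means that $p=x+\rho$ with $\rho<\omega^{\ell x+1}$. Therefore
$$x\text{ is a prefix of }p\iff 0<x\le p<f_1(x).\tag{2}$$
The values of $f_3$ on the prefixes of an ordinal can follow any pattern of equalities.

**Lemma 2.** *For any natural numbers $m_1,\dots,m_r$, where $r\ge1$, there is $p<\omega_4$ with exactly $r$ prefixes $x_1<\dots<x_r=p$ such that*
$$f_3(x_i)=f_3(x_j)\iff m_i=m_j.$$

*Proof.* Let $n=\max m_i$. For $m\le n$ put
$$z_m=\omega^n+\omega^{n-1}+\dots+\omega^m,\qquad c_m=f_1(z_m).$$
The $c_m$ are distinct, because $\ell c_m=m+1$. By (2), all of them exceed $z_0$. Put
$$y_i=\omega^{z_0}(r-i)+\omega^{z_{m_i}},\qquad x_i=\omega^{y_1}+\dots+\omega^{y_i}.$$
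Since $z_{m_i}\le z_0$, for every $m\le n$ we have
$$y_r<\dots<y_1<\omega^{z_0+1}\le\omega^{c_m}.$$
So the $x_i$ are exactly the prefixes of $p=x_r$, and $p<\omega_4$ because $z_0<\omega_2$. The same inequalities give
$$f_2(y_i)=y_i+\omega^{c_{m_i}}=\omega^{c_{m_i}},\qquad f_3(x_i)=x_i+\omega^{f_2(y_i)}=\omega^{\omega^{c_{m_i}}}.$$
The lemma follows. ∎

**Proof of (a).** Given $p<\omega_{\alpha+1}$, take its prefixes in increasing order and list their $f_3$-values. Define a finite directed graph $G_p$ as follows. Its vertices are the listed values other than $f_3(p)$. There is an edge from a vertex $u$ to a vertex $v$ if $v$ immediately follows $u$ somewhere in the list. By (2), $G_p$ is defined from $p$ by fixed formulas in $<,f_1,f_3$.

Every directed graph on $\{1,\dots,n\}$ is isomorphic to some $G_p$. To see this, concatenate the sequences $(u,0)$ for all vertices $u$ and $(u,v,0)$ for all edges $(u,v)$, and apply Lemma 2.

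Thus a sentence $\varphi$ about one binary relation has a finite model if and only if
$$(\omega_{\alpha+1},<,f_1,f_3)\models\exists p\,(G_p\text{ is nonempty and }G_p\models\varphi).$$
Trakhtenbrot's theorem gives (a). ∎

## 4. Binary expansions

Every ordinal $x$ has a unique expansion $2^{d_1}+\dots+2^{d_r}$ with $d_1>\dots>d_r$ and $r\ge0$. Call the $d_i$ the *digits* of $x$. We have $x<2^\delta$ exactly when all its digits are below $\delta$. Ordinals are ordered lexicographically by their digit lists. Write $x\sqsubseteq y$ if the digit list of $x$ is an initial segment of that of $y$.

Let $T_\delta$ be the two-sorted structure whose *points* are the ordinals below $2^\delta$ and whose *sets* are the finite sets of points. Its atomic formulas are
$$x=y,\qquad x=0,\qquad x<y,\qquad x\sqsubseteq y,\qquad x\in X,$$
with $x=0$ regarded as a unary predicate. Throughout this section, $X$ and $Y$ denote finite sets, and $\bar X$ is a finite tuple of them.

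### 4.1. Deciding $T_\delta$ for $\delta<\omega^\omega$

Each point of $T_{\eta+\xi}$ is uniquely $2^\eta u+r$ with $u<2^\xi$ and $r<2^\eta$. The *$\eta$-block with index $u$* of $(T_{\eta+\xi},\bar X)$ is $(T_\eta,\bar X^u)$, where
$$X^u=\{r<2^\eta: 2^\eta u+r\in X\}.$$
The *first* block is the one with index $0$.

**Lemma 3** (replacing blocks). *Suppose that for each $u<2^\xi$, the $\eta$-block of $(T_{\eta+\xi},\bar X)$ with index $u$ and the $\eta'$-block of $(T_{\eta'+\xi},\bar X')$ with index $u$ have the same $k$-type. Then*
$$(T_{\eta+\xi},\bar X)\equiv_k(T_{\eta'+\xi},\bar X').$$

*Proof.* Duplicator plays a separate winning game on each pair of corresponding blocks. She answers a point in the game for its block. She answers a set block by block. In the finitely many blocks it meets, she follows her strategies. In the others she takes the empty set, without making a move in their games. Her answer is therefore finite.

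For $x=2^\eta u+r$ and $y=2^\eta v+s$ we have
$$x<y\iff u<v\ \text{ or }\ (u=v\text{ and }r<s),$$
$$x\sqsubseteq y\iff(u\sqsubseteq v\text{ and }r=0)\ \text{ or }\ (u=v\text{ and }r\sqsubseteq s).$$
These conditions involve only the indices and atomic formulas within a block. The same is true of $x=y$, $x=0$ and $x\in X$. So Duplicator wins. ∎

The next lemma is the main step. Write a limit ordinal $\delta<\omega^\omega$ as $\delta_0+\omega^{j+1}$, splitting off the last term of its normal form. For $i<\omega$ put $\delta_i=\delta_0+\omega^j i$. Then
$$\sup_i\delta_i=\delta,\qquad \delta_i+\omega^{j+1}=\delta\quad\text{for every }i.\tag{3}$$
Given $k\ge1$ and the length of $\bar X$, compute a bound $t$ on the number of $k$-types of structures $(T_\eta,\bar X,Y)$. Put $N=t\,2^t$.

**Lemma 4** (deleting positions). *Let $\delta<\omega^\omega$ be a limit, and suppose all sets in $\bar X$ lie in $2^{\delta_n}$. For every $Y\subseteq2^\delta$ there is $Y'\subseteq2^{\delta_{n+N}}$ with*
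$$(T_\delta,\bar X,Y)\equiv_k(T_\delta,\bar X,Y').$$

*Proof.* As $Y$ is finite, $Y\subseteq2^{\delta_i}$ for some $i$. It suffices to show that if $i>n+N$, we can decrease $i$ while preserving the $k$-type.

For each $h\in[n,n+N]$, record the $k$-type of the first $\delta_h$-block of $(T_\delta,\bar X,Y)$, together with the set of $k$-types of its other $\delta_h$-blocks. There are at most $N$ possible records, so two values $g<h$ have the same record.

Replace the first $\delta_h$-block by the first $\delta_g$-block. Replace every other $\delta_h$-block by a copy of a non-first $\delta_g$-block of the same $k$-type. By Lemma 3, the result is $\equiv_k$ to $(T_\delta,\bar X,Y)$. By (3), its underlying structure is $T_{\delta_g+\omega^{j+1}}=T_\delta$ again. The tuple $\bar X$ is unchanged, because it lies entirely in the first $\delta_g$-block.

Let $Y'$ be the set that replaces $Y$. The $k$-type of a block tells whether $Y$ meets it. So the new blocks meeting $Y'$ have the same indices as the old blocks meeting $Y$. There are finitely many such indices, all below $2^{\omega^j(i-h)}$. Hence $Y'$ is finite and is contained in
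$$2^{\delta_g}\cdot2^{\omega^j(i-h)}=2^{\delta_{i-(h-g)}}.$$
This decreases $i$. ∎

**Lemma 5** (finite search). *Given $k\ge1$, $\delta<\omega^\omega$ and $\bar X$ in $T_\delta$, one can compute a finite set $C_k(\delta,\bar X)\subseteq2^\delta$ with the following property. For every $Y\subseteq 2^\delta$ there is $Y'\subseteq C_k(\delta,\bar X)$ with*
$$(T_\delta,\bar X,Y)\equiv_k(T_\delta,\bar X,Y').$$

Here ordinals below $\omega^\omega$ are given by their Cantor normal forms, and points by their digit lists.

*Proof.* We use recursion on $\delta$, starting from $C_k(0,\bar X)=\{0\}$.

If $\delta=\eta+1$, there are just two $\eta$-blocks. Put
$$C_k(\delta,\bar X)=C_k(\eta,\bar X^0)\ \cup\ \{2^\eta+r: r\in C_k(\eta,\bar X^1)\}.$$
The property follows from the induction hypothesis in each block and Lemma 3.

If $\delta$ is a limit, find the least $n$ such that $\bar X$ lies in $2^{\delta_n}$, and put
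$$C_k(\delta,\bar X)=C_k(\delta_{n+N},\bar X).$$
Lemma 4 moves $Y$ into the first $\delta_{n+N}$-block. The induction hypothesis in that block and Lemma 3 then move it into $C_k(\delta,\bar X)$.

Each call makes at most two further calls, with smaller ordinals, so the computation terminates. ∎

**Corollary 6.** *The theory of $T_\delta$ is decidable, uniformly in $\delta<\omega^\omega$.*

*Proof.* We evaluate formulas at given parameters by recursion on the formula. Atomic formulas and connectives are immediate.

Consider $\exists Y\varphi$ or $\exists y\,\varphi$. Representing the free point variables by singletons turns $\varphi$ into a formula whose free variables are all set variables. Let $k\ge1$ bound its quantifier rank, and let $\bar X$ represent the parameters. By Lemma 5, if a witness exists, then some subset (respectively, element) of $C_k(\delta,\bar X)$ is a witness. Evaluate the original $\varphi$ at each of these finitely many candidates. ∎

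### 4.2. Large $\delta$

**Lemma 7.** *If $\delta$ is a nonzero multiple of $\omega^k$, then $T_\delta\equiv_kT_{\omega^k}$.*

*Proof.* Write $\beta\approx_j\gamma$ if $\beta$ and $\gamma$ have the same remainder on division by $\omega^j$, and their quotients are both zero or both nonzero. In particular, $\beta=0$ if and only if $\gamma=0$.

*Claim.* If $\beta\approx_{j+1}\gamma$ and $\beta=\beta_0+\dots+\beta_r$, then $\gamma=\gamma_0+\dots+\gamma_r$ for some $\gamma_i\approx_j\beta_i$.

If $\beta<\omega^{j+1}$, then $\gamma=\beta$ and the claim is trivial. Otherwise let $\beta_h$ be the last summand that is $\ge\omega^{j+1}$, and let $\rho$ be its remainder on division by $\omega^{j+1}$. The remainder of $\beta$ is then $\rho+\beta_{h+1}+\dots+\beta_r$. Hence
$$\gamma=\mu+\rho+\beta_{h+1}+\dots+\beta_r$$
for a nonzero multiple $\mu$ of $\omega^{j+1}$. Put $\gamma_h=\mu+\rho$, and $\gamma_i=\beta_i$ for $i>h$. For $i<h$ choose $\gamma_i\approx_j\beta_i$ below $\omega^j\cdot2$. These earlier summands are absorbed by $\mu$, so the sum is $\gamma$. This proves the claim.

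In the game, Duplicator maintains finite sets $F\subseteq\delta$ and $F'\subseteq\omega^k$ of the same size, both containing $0$. They cut $\delta$ and $\omega^k$ into intervals, each starting at an element of the set. With $j$ rounds left, she ensures two things:

1. The order types of corresponding intervals are related by $\approx_j$.
2. All digits of the points played, and of the members of the sets played, lie in $F$ or $F'$ respectively. The increasing bijection $F\to F'$, applied to digits, matches the moves on the two sides.

She starts with $F=F'=\{0\}$. A move by Spoiler involves finitely many digits, which she adds to the set on his side. The claim, applied in each old interval, gives matching cuts on the other side. She answers using the extended bijection.

Atomic formulas depend only on the relative order of the digits involved, so she wins. ∎

**Corollary 8.** *All structures $T_\delta$ with $\delta$ a nonzero multiple of $\omega^\omega$ have the same theory, and this theory is decidable.*

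*Proof.* By Lemma 7, a sentence of rank $k$ holds in such a $T_\delta$ if and only if it holds in $T_{\omega^k}$. Apply Corollary 6. ∎

## 5. Decidability of the notation systems

Let $2\le\alpha\le\omega$. Write $\omega_\alpha=\omega^\gamma$ and put $\delta=\omega\gamma$. Since $\gamma$ is a limit, $\omega_\alpha$ is closed under $f_1$, and $\omega\cdot\omega_\alpha=\omega_\alpha$. The identity $\omega^b=2^{\omega b}$ gives
$$\omega_\alpha=2^\delta,\qquad \omega_{\alpha+1}=2^{\omega_\alpha}.$$
So sending an ordinal $x<\omega_{\alpha+1}$ to its set of digits $D(x)$ is a bijection onto the sets of $T_\delta$.

**Lemma 9.** *The map $D$ interprets $(\omega_{\alpha+1},<,0,f_0,f_1,f_2)$ in $T_\delta$, by formulas independent of $\alpha$.*

*Proof.* Any $x>0$ can be written $x=p+\omega^{\ell x}c$, where $p$ is a multiple of $\omega^{\ell x+1}$ and $0<c<\omega$. If $2^d$ is the largest power of 2 dividing $c$, then
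$$\text{the least digit of }x\text{ is }\ \omega\cdot\ell x+d.\tag{4}$$

*Step 1: $f_1$ is definable on nonzero points.* Let $v$ be the least digit of a point $x>0$. The points $y$ with $x\sqsubseteq y$ form the interval $[x,x+2^v)$. Hence the function
$$s(x)=x+2^v=p+\omega^{\ell x}(c+2^d)$$
is definable. The orbit $x<s(x)<s(s(x))<\cdots$ has supremum $p+\omega^{\ell x+1}=f_1(x)$.

The orbit is also definable. A point belongs to it if and only if it lies in a finite set $Z$ of nonzero points in which every member other than $x$ equals $s(z)$ for some $z\in Z$. So $f_1(x)$ is definable from $x$.

*Step 2: the interpretation.* We have $D(0)=\varnothing$. Also, $x<y$ if and only if $D(x)\ne D(y)$ and the largest point of their symmetric difference lies in $D(y)$.

The ordinal $x+\omega^b$ is the least multiple of $\omega^b=2^{\omega b}$ above $x$. That is, it is the least $y>x$ all of whose digits are $\ge\omega b$. So $D(x+\omega^b)$ is definable from the set $D(x)$ and the point $\omega b$. To obtain $f_0(x)$, $f_1(x)$ and $f_2(x)$, it therefore suffices to define from $D(x)$ the three points
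$$0,\qquad \omega\cdot f_0(\ell x),\qquad \omega\cdot f_1(\ell x).$$

The point $e=\omega\cdot\ell x$ is definable. It is $0$ if $D(x)$ is empty. Otherwise, by (4), it is the largest non-successor ordinal $\le\min D(x)$.

Now $\omega\cdot f_0(\ell x)=e+\omega$ is the least limit above $e$. For $b>0$ we have $\ell(\omega b)=1+\ell b$, so
$$\omega\cdot f_1(b)=\omega b+\omega^{1+\ell b+1}=f_1(\omega b).$$
Also $\omega\cdot f_1(0)=\omega^2=f_1(\omega)$. Thus $\omega\cdot f_1(\ell x)=f_1(\max(e,\omega))$, which is definable by Step 1. ∎

**Proof of (b).** By Lemmas 1 and 9, the structure in (b) is interpreted in $T_\delta$ by formulas independent of $\alpha$. If $\alpha=2$, then $\delta=\omega^2$, and Corollary 6 gives decidability. If $3\le\alpha\le\omega$, then $\delta$ is a nonzero multiple of $\omega^\omega$. Corollary 8 then gives both decidability and independence of $\alpha$. ∎

**Proof of (c).** The case $\alpha\ge3$ follows from (a), and the case $\alpha=2$ from (b). By Lemma 1, $\mathcal W_0$ and $\mathcal W_1$ are definable in $\mathcal W_2$, as the initial segments below $f_1(0)=\omega$ and $f_2(0)=\omega^\omega$. So their theories are decidable too. ∎
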